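# Submultiplicativity of Degree-$M$ Bethe Permanents via Graph Covers of Stable Factor Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $M$-th power of the degree-$M$ Bethe permanent of a non-negative matrix is the average permanent of its $M$-covers. Huang, Kashyap, and Vontobel proved that this average is at most the $M$-th power of the permanent. Huang's thesis conjectures the stronger statement that the average is submultiplicative in $M$, and proves it when one of the two degrees equals one. We prove the conjecture for all degrees, coefficient by coefficient, and we determine the case of equality. The main tool is a Bethe lower bound for factor graphs with non-binary alphabets whose local functions come from real stable polynomials. We also show that submultiplicativity cannot be strengthened to log-concavity, and that the degree-$M$ bound does not extend to all factor graphs built from multi-affine homogeneous real stable polynomials.

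## 1 Introduction

The Bethe partition function of a standard normal factor graph (S-NFG) approximates the partition function and is closely tied to the sum-product algorithm (SPA) [YFW05]. Averaging over the $M$-covers of the graph gives a sequence of quantities that interpolates between the two [Von13a]. This paper compares the members of that sequence for the S-NFG whose partition function is a permanent.

### 1.1 The Permanent and the Bethe Permanent

Let $[n]\triangleq\{1,\dots,n\}$. Throughout, $\theta$ is a non-negative $n\times n$ matrix whose permanent
$$\operatorname{perm}(\theta)\triangleq\sum_{\sigma}\prod_{i\in[n]}\theta_{i,\sigma(i)}$$
is positive, where $\sigma$ ranges over the permutations of $[n]$. The Bethe permanent $\operatorname{perm}_{\mathrm B}(\theta)$ is the maximum of $\prod_{i,j}(\theta_{ij}/\gamma_{ij})^{\gamma_{ij}}(1-\gamma_{ij})^{1-\gamma_{ij}}$ over doubly stochastic matrices $\gamma$ [Von13b]. It satisfies
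$$1\le \frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B}(\theta)}\le 2^{n/2}.$$
Gurvits [Gur11] derived the lower bound from an inequality of Schrijver [Sch98]. The upper bound is due to Anari and Rezaei [AR19], and Dong and Jain [DJ26] recently refined it in terms of the girth.

### 1.2 The Degree-$M$ Bethe Permanent

An $M$-cover of $\theta$ is obtained by replacing each entry $\theta_{ij}$ by $\theta_{ij}$ times an $M\times M$ permutation matrix. Let $Q_M(\theta)$ be the average permanent of the $(M!)^{n^2}$ covers. The degree-$M$ Bethe permanent is
$$\operatorname{perm}_{\mathrm B,M}(\theta)\triangleq Q_M(\theta)^{1/M}.$$
It equals $\operatorname{perm}(\theta)$ for $M=1$, and its limit superior as $M\to\infty$ is $\operatorname{perm}_{\mathrm B}(\theta)$ [Von13b, Theorem 39].

The main result on this quantity in [HKV24] and [Hua24, Section 1.1.4] is
$$1\le\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B,M}(\theta)}\le\bigl(2^{n/2}\bigr)^{\frac{M-1}{M}}.\tag{1}$$
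Its lower bound settled a conjecture of Vontobel. It follows by iterating $Q_{M+1}\le Q_1Q_M$, and [Hua24, Section 3.2.1] conjectures the general inequality
$$Q_{M_1+M_2}(\theta)\le Q_{M_1}(\theta)\,Q_{M_2}(\theta),\qquad M_1,M_2\ge1.\tag{2}$$
To our knowledge, (2) was known only for $\min(M_1,M_2)=1$.

### 1.3 Main Contributions

Let $\mathcal K_M$ be the set of $n\times n$ matrices with non-negative integer entries whose rows and columns all sum to $M$. Write $\theta^K\triangleq\prod_{i,j}\theta_{ij}^{K_{ij}}$. We use the following expansion from [Hua24, Sections 1.1.4 and 3.1]:
$$Q_M(\theta)=\sum_{K\in\mathcal K_M}C_{\mathrm B,M}(K)\,\theta^K,\qquad C_{\mathrm B,M}(K)\triangleq(M!)^{2n-n^2}\prod_{i,j}\frac{(M-K_{ij})!}{K_{ij}!}.\tag{3}$$

**Theorem 1.** *Let $M_1,M_2\ge1$ and $M=M_1+M_2$. For every $K\in\mathcal K_M$,*
$$C_{\mathrm B,M}(K)\le\sum_{L\in\mathcal K_{M_1}:\ L\le K}C_{\mathrm B,M_1}(L)\,C_{\mathrm B,M_2}(K-L),$$
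*where $L\le K$ is meant entrywise.*

**Theorem 2.** *For all $M_1,M_2\ge1$,*
$$\bigl(\operatorname{perm}_{\mathrm B,M_1+M_2}(\theta)\bigr)^{M_1+M_2}\le\bigl(\operatorname{perm}_{\mathrm B,M_1}(\theta)\bigr)^{M_1}\bigl(\operatorname{perm}_{\mathrm B,M_2}(\theta)\bigr)^{M_2}.$$
*Equality holds if and only if exactly one permutation contributes to $\operatorname{perm}(\theta)$.*

The first item below sharpens the lower bound in (1), which is the case $M_1=\dots=M_k=1$.

**Corollary 3.**

1. *If $M=M_1+\dots+M_k$ with all $M_h\ge1$, then*
$$\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B,M}(\theta)}\ \ge\ \prod_{h=1}^k\left(\frac{\operatorname{perm}(\theta)}{\operatorname{perm}_{\mathrm B,M_h}(\theta)}\right)^{M_h/M}\ \ge\ 1 .$$
2. *If $M$ divides $M'$, then $\operatorname{perm}_{\mathrm B,M'}(\theta)\le\operatorname{perm}_{\mathrm B,M}(\theta)$.*
3. *It holds that $\operatorname{perm}_{\mathrm B}(\theta)=\lim_{M\to\infty}\operatorname{perm}_{\mathrm B,M}(\theta)=\inf_{M\ge1}\operatorname{perm}_{\mathrm B,M}(\theta)$.*

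We derive Theorem 1 from a result on *stable NFGs* (Definition 9). These are factor graphs with alphabets $\{0,\dots,\kappa_e\}$ whose local functions are the coefficients of real stable polynomials.

**Theorem 4.** *Every stable NFG $\mathsf N$ satisfies $Z(\mathsf N)\ge Z_{\mathrm B}(\mathsf N)$.*

Finally, two natural strengthenings of Theorem 2 are false.

**Proposition 5.**

1. *There is a non-negative matrix $\theta$ with $Q_1(\theta)\,Q_3(\theta)>Q_2(\theta)^2$. Hence $Q_M$ need not be log-concave in $M$.*
2. *There is a bipartite binary S-NFG, all of whose local functions are given by multi-affine homogeneous real stable polynomials, whose degree-$2$ Bethe partition function exceeds its partition function.*

The following remarks relate these results to earlier work.

- Theorem 2 proves the conjecture (2). For $M_1=1$, Theorem 1 reduces to Schrijver's inequality, as observed in [HKV24]. Our proof does not use that inequality.

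- The degree-$2$ Bethe permanent has been analyzed in [NV22, WV26]. By Corollary 3, it bounds every $\operatorname{perm}_{\mathrm B,M}(\theta)$ with $M$ even from above.

- For binary alphabets, Theorem 4 is the bound of Straszak and Vishnoi [SV19]; see also Anari and Oveis Gharan [AO21]. Larger alphabets are mentioned as a direction for further work in [CCM18]. One can reduce to the binary case by splitting each edge into parallel edges, but the resulting bound is no longer exact on trees. Our application uses the full non-binary Bethe value.

- Several ingredients of the proof of Theorem 4 have precedents. Closing edges one at a time is the scheme of [SV19, AO21]. Comparison with covers of large girth was used by Csikvári [Csi17] and Lelarge [Lel17]. Monotonicity of the SPA was used to prove uniqueness of fixed points in [Sal13, LLM12]. Lemma 15 uses the kind of rearrangement that underlies Ruozzi's cover inequality [Ruo12].

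- Section 7.1 of [Hua24] asks for an extension of (1) to the S-NFGs of [HV24]. Proposition 5 shows that the lower bound in (1) does not extend unchanged.

- We do not improve the upper bound in (1), and we do not prove that $\operatorname{perm}_{\mathrm B,M}(\theta)$ is monotone in $M$. See Section 6.

### 1.4 Structure of this Paper

Section 2 introduces stable polynomials and stable NFGs. Section 3 derives Theorems 1 and 2 and Corollary 3 from Theorem 4, which is proven in Section 4. Section 5 proves Proposition 5, and Section 6 lists open problems. The proofs of three lemmas are in the appendices.

## 2 Preliminaries

### 2.1 Stable Polynomials

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. Let $\mathcal S$ be the set of polynomials with non-negative coefficients that are stable or identically zero. A nonzero univariate member of $\mathcal S$ has only real, non-positive roots. We write $E_k$ for the $k$-th elementary symmetric polynomial, which belongs to $\mathcal S$.

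**Lemma 6** ([Wag11]; for item 3, [BBL09, Theorem 4.5]). *The set $\mathcal S$ is closed under the following operations.*

1. *Taking products, setting a variable to a non-negative number, applying a non-negative combination of first-order partial derivatives, and taking coefficientwise limits of bounded degree.*
2. *Polarization: if the degree in $z$ is at most $\kappa$, replace each $z^\ell$ by $E_\ell(z_1,\dots,z_\kappa)/\binom\kappa\ell$.*
3. *Homogenization with one additional variable.*

**Definition 7.** Let $p$ have degree at most $\kappa$ in each of the variables $z$ and $z'$. The *contraction* of $z$ with $z'$ is
$$\operatorname{Con}_{z,z'}p\triangleq\sum_{\ell=0}^{\kappa}\binom\kappa\ell^{-1}\bigl[z^\ell (z')^{\kappa-\ell}\bigr]p ,$$
where the brackets extract a coefficient. The value of $\kappa$ will be clear from the context.

**Lemma 8.** *If $p\in\mathcal S$, then $\operatorname{Con}_{z,z'}p\in\mathcal S$.*

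*Proof.* Polarize $z$ and $z'$. For each $h\in[\kappa]$, apply $\partial_{z_h}+\partial_{z'_h}$ and then set $z_h=z'_h=0$. The result is the sum, over $U\subseteq[\kappa]$, of the coefficient of $\prod_{h\in U}z_h\prod_{h\notin U}z'_h$. This sum equals $\operatorname{Con}_{z,z'}p$, and Lemma 6 applies to every step. ∎

### 2.2 Stable Normal Factor Graphs

**Definition 9.** A *stable NFG* $\mathsf N$ consists of the following objects.

1. A finite graph without self-loops. Each edge $e$ carries an integer $\kappa_e\ge0$ and has two ends $s,\bar s$, called *sockets*. We put $\kappa_s=\kappa_{\bar s}\triangleq\kappa_e$. The sockets at a node $f$ form the set $\partial f$.
2. For each node $f$, a nonzero polynomial $p_f=\sum_{\ell_f}c_f(\ell_f)\prod_{s\in\partial f}z_s^{\ell_s}$ in $\mathcal S$, of degree at most $\kappa_s$ in $z_s$. Here $\ell_f=(\ell_s)_{s\in\partial f}$.

A *configuration* assigns a value $\ell_s\in\{0,\dots,\kappa_s\}$ to each socket, subject to $\ell_s+\ell_{\bar s}=\kappa_e$ on every edge. With $w_e\triangleq\binom{\kappa_e}{\ell_s}^{-1}$, the partition function is
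$$Z(\mathsf N)\triangleq\sum_{\ell}\prod_fc_f(\ell_f)\prod_ew_e .$$

A collection of *beliefs* $\beta$ consists of a distribution $\beta_f$ of $\ell_f$ for each node. On each edge, $\ell_s$ and $\kappa_e-\ell_{\bar s}$ are required to have the same distribution $\beta_e$. The Bethe free energy function is given by
$$-F_{\mathrm B}(\beta)\triangleq\sum_f\mathbb E_{\beta_f}\log\frac{c_f}{\beta_f}+\sum_e\mathbb E_{\beta_e}\log(w_e\beta_e),$$
and the Bethe partition function is $Z_{\mathrm B}(\mathsf N)\triangleq\exp(-\min_\beta F_{\mathrm B}(\beta))$.

Absorbing each $w_e$ into one endpoint of $e$ gives an ordinary S-NFG with the same $Z$ and $Z_{\mathrm B}$. Note that $Z(\mathsf N)$ is obtained from $\prod_fp_f$ by contracting the two variables of every edge.

A *message* for a socket $s$ is a nonzero univariate polynomial $u$ with non-negative coefficients and degree at most $\kappa_s$. *Feeding* $u$ into $s$ replaces $p$ by $\operatorname{Con}_{z_s,y}(p\cdot u(y))$. Feeding messages into all sockets but one leaves a univariate polynomial, the *output* at that socket; this is the SPA update rule. Fixing the value at $s$ to be $\ell$ amounts, up to a positive factor, to feeding in $y^{\kappa_s-\ell}$. We write $\langle u,v\rangle\triangleq\operatorname{Con}_{z,y}(u(z)v(y))$.

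## 3 Bounding the Coefficients

We will write the sum in Theorem 1 as the partition function of a stable NFG. Each entry of the matrix contributes the two factorials $(M_1-L_{ij})!$ and $(M_2-K_{ij}+L_{ij})!$. The idea is to give the first to the row node and the second to the column node. The next lemma shows that both nodes are then stable.

**Lemma 10.** *Let $m\ge1$ and $k_1,\dots,k_n\in\{0,\dots,m\}$. Then*
$$A_{m,k}(z)\triangleq\sum_{\substack{\ell_1+\dots+\ell_n=m\\0\le\ell_j\le k_j}}\ \prod_{j\in[n]}\frac{(m-\ell_j)!}{\ell_j!\,(k_j-\ell_j)!}\,z_j^{\ell_j}\ \in\ \mathcal S .$$

*Proof.* For $0\le k\le m$, define
$$B_k(z;y_1,\dots,y_m)\triangleq\sum_{V\subseteq[m]:\,|V|=k}\ \prod_{h\in V}(z+y_h)\prod_{h\notin V}y_h=z^ky_1\cdots y_m\,E_k\Bigl(\frac1z+\frac1{y_1},\dots,\frac1z+\frac1{y_m}\Bigr).$$
If $z,y_1,\dots,y_m$ lie in the upper half-plane, then the arguments of $E_k$ lie in the lower half-plane, where $E_k$ does not vanish. Hence $B_k\in\mathcal S$. For $U\subseteq[m]$, the coefficient of $\prod_{h\notin U}y_h$ in $B_k$ is $\binom{m-|U|}{k-|U|}z^{|U|}$ if $|U|\le k$, and zero otherwise.

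Now consider the stable polynomial
$$\prod_{h\in[m]}\Bigl(\sum_{j\in[n]}x_{j,h}\Bigr)\cdot\prod_{j\in[n]}B_{k_j}(z_j;y_{j,1},\dots,y_{j,m}),$$
and contract each $x_{j,h}$ with $y_{j,h}$, using $\kappa=1$. The monomials of the first factor correspond to ordered partitions $(U_1,\dots,U_n)$ of $[m]$ into possibly empty parts. The contraction pairs such a monomial with $\prod_j\prod_{h\notin U_j}y_{j,h}$. Grouping the partitions by the sizes $\ell_j=|U_j|$ gives
$$\sum_\ell\frac{m!}{\prod_j\ell_j!}\prod_j\binom{m-\ell_j}{k_j-\ell_j}z_j^{\ell_j}=\frac{m!}{\prod_j(m-k_j)!}\,A_{m,k}(z).$$
Lemma 8 completes the proof. ∎

**Proof of Theorem 1.** We use the complete bipartite graph with $n$ row nodes and $n$ column nodes. For each edge $e=(i,j)$, put
$$a_e\triangleq\min(K_e,M_1),\qquad b_e\triangleq\min(K_e,M_2),\qquad\kappa_e\triangleq a_e+b_e-K_e\ge0 .$$
We abbreviate $X_e\triangleq K_e-L_e$.

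*Row nodes.* For row $i$, take $A_{M_1,(a_{ij})_j}$ and call its exponents $L_e$. They range over all vectors with $0\le L_e\le K_e$ and sum $M_1$, and there is at least one such vector. The corresponding $X_e$ are non-negative and sum to $M_2$. Therefore $X_e\le b_e$, that is, $L_e\ge K_e-b_e$.

We may thus divide the polynomial by $\prod_ez_e^{K_e-b_e}$, which preserves stability. The quotient is the polynomial of the row node. Its exponent at the edge $e$ is $b_e-X_e\in\{0,\dots,\kappa_e\}$.

*Column nodes.* For column $j$, take $A_{M_2,(b_{ij})_i}$, call its exponents $X_e$, and divide by $\prod_ez_e^{K_e-a_e}$. By the same argument, the quotient is a stable polynomial whose exponent at $e$ is $a_e-L_e\in\{0,\dots,\kappa_e\}$.

*The partition function.* These polynomials define a stable NFG $\mathsf N$. The two exponents on an edge sum to $\kappa_e$ exactly when its two endpoints use the same $L_e$. Hence the configurations of nonzero weight correspond to the matrices $L\in\mathcal K_{M_1}$ with $L\le K$. The factors belonging to an edge multiply to
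$$\frac{(M_1-L_e)!}{L_e!\,(a_e-L_e)!}\cdot\frac{(M_2-X_e)!}{X_e!\,(b_e-X_e)!}\cdot\frac{(a_e-L_e)!\,(b_e-X_e)!}{\kappa_e!}=\frac{(M_1-L_e)!\,(M_2-X_e)!}{\kappa_e!\,L_e!\,X_e!}\triangleq\omega_e(L_e).$$
With $\Lambda\triangleq(M_1!\,M_2!)^{n^2-2n}/\prod_e\kappa_e!$, formula (3) gives
$$Z(\mathsf N)=\Lambda\sum_LC_{\mathrm B,M_1}(L)\,C_{\mathrm B,M_2}(K-L).\tag{4}$$

*The Bethe partition function.* At a node $f$, choose uniformly a word of length $M$ in which each incident edge $e$ occurs $K_e$ times. Let $L_e$ count its occurrences among the first $M_1$ letters. The joint distribution and its marginals are
$$\beta_f=\binom M{M_1}^{-1}\prod_{e\text{ at }f}\binom{K_e}{L_e},\qquad\beta_e=\binom{M_1}{L_e}\binom{M_2}{X_e}\Big/\binom M{K_e}.$$
The marginals agree at the two ends of each edge, so $\beta$ is a collection of beliefs. We obtain
$$\begin{aligned}-F_{\mathrm B}(\beta)&\overset{(a)}=2n\log\binom M{M_1}+\sum_e\mathbb E_{\beta_e}\log\left(\omega_e(L_e)\,\beta_e(L_e)\binom{K_e}{L_e}^{-2}\right)\\&\overset{(b)}=2n\log\binom M{M_1}+\sum_e\log\left(\frac{M_1!\,M_2!}{\kappa_e!\,M!}\cdot\frac{(M-K_e)!}{K_e!}\right)\\&=\log\bigl(\Lambda\,C_{\mathrm B,M}(K)\bigr).\end{aligned}$$
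Step $(a)$ holds because $c_f$ and $\beta_f$ factor over the edges on their common support. Step $(b)$ holds because all factorials involving $L_e$ or $X_e$ cancel.

Therefore $Z_{\mathrm B}(\mathsf N)\ge\Lambda\,C_{\mathrm B,M}(K)$. Theorem 4 and (4) finish the proof. ∎

For the remaining computations, note that (3) can be rewritten as
$$C_{\mathrm B,M}(K)=\prod_f\binom M{K_f}\Big/\prod_e\binom M{K_e},\tag{5}$$
where $K_f$ ranges over the rows and columns of $K$, and $\binom M{K_f}$ is a multinomial coefficient.

**Proof of Theorem 2.** Multiplying the inequality in Theorem 1 by $\theta^K$ and summing over $K$ gives (2).

Suppose that only one permutation contributes to $\operatorname{perm}(\theta)$. By the Birkhoff–von Neumann theorem, only one $K$ contributes to (3), and its coefficient is $1$. Hence $Q_M=\operatorname{perm}(\theta)^M$ for all $M$, and equality holds.

Otherwise, there are two contributing permutation matrices $P,P'$ that differ on a single cycle. By (5), $C_{\mathrm B,m}(kP+(m-k)P')=1$ for all $0\le k\le m$. Take $K=(M-1)P+P'$. The left-hand side in Theorem 1 is $1$. The right-hand side is $2$, coming from $L=M_1P$ and $L=(M_1-1)P+P'$. Since $\theta^K>0$, the inequality (2) is strict. ∎

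**Proof of Corollary 3.** Items 1 and 2 follow by iterating (2). Item 3 follows from Fekete's lemma and the value of the limit superior recalled in Section 1.2. ∎

**Remark 11.** The analogue of Theorem 1 for the scaled Sinkhorn coefficients $M^{-nM}(M!)^{2n}/\prod_eK_e!$ of [HKV24] needs only the binary bound of [SV19]. Use $K_e$ parallel edges with $\kappa=1$, and put $E_{M_1}$ at the rows and $E_{M_2}$ at the columns. Uniform beliefs give
$$\sum_L\prod_e\binom{K_e}{L_e}\ge\binom M{M_1}^{2n}\left(\frac{M_1^{M_1}M_2^{M_2}}{M^M}\right)^n,$$
which is the required inequality.

## 4 The Bethe Lower Bound for Stable NFGs

The proof of Theorem 4 has three steps. First, we perturb $\mathsf N$ so that the SPA on trees forgets its boundary conditions. Second, we show that a cover of large girth then has partition function at least about $Z_{\mathrm B}$ per sheet. Third, we turn this cover into disjoint copies of $\mathsf N$, one cycle at a time, losing almost nothing.

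### 4.1 Smoothing and Correlation Decay

**Definition 12.** Fix $0<\varepsilon<1$, and let $\phi(z)\triangleq(z+\varepsilon)/(1+\varepsilon z)$. For a socket $s$, define
$$R_sp\triangleq(1+\varepsilon z_s)^{\kappa_s}\cdot p\big|_{z_s\to\phi(z_s)} .$$
A polynomial is *smoothed* if it is obtained from a nonzero member of $\mathcal S$ by applying $R_s$ at each of its sockets.

The map $\phi$ preserves the upper half-plane, so $R_s$ preserves $\mathcal S$. Moreover, $R_s$ maps $z_s^\ell$ to $(z_s+\varepsilon)^\ell(1+\varepsilon z_s)^{\kappa_s-\ell}$. Hence a smoothed polynomial lies in $\mathcal S$, and all coefficients allowed by the degree bounds are positive.

Operations on different variables commute. By Lemma 8, the class of smoothed polynomials is therefore closed under:

- products in disjoint sets of variables;
- contraction of two of the variables;
- feeding in a message from $\mathcal S$.

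For messages with positive coefficients $u_j$ and $v_j$, write $u\approx_\delta v$ if there is a $c>0$ with $e^{-\delta}c\,v_j\le u_j\le e^{\delta}c\,v_j$ for all $j$. Let $\kappa_{\max}$ bound all the $\kappa_s$, and put
$$\delta_r\triangleq4\kappa_{\max}\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^{r-1}\log\frac1\varepsilon .$$

**Lemma 13.** *Consider a finite rooted tree of smoothed polynomials. The root has depth $1$ and one output socket, and all nodes have depth at most $r$. Nodes of depth $r$ may have unconnected* boundary *sockets; all other sockets, except the output, lie on tree edges.*

*Feed arbitrary messages into the boundary sockets and contract all tree edges. Any two outputs $u,v$ obtained in this way satisfy $u\approx_{\delta_r}v$. If all boundary messages lie in $\mathcal S$, then so does the output.*

*Proof.* See Appendix A. ∎

**Lemma 14.** *Suppose that all polynomials of a stable NFG $\mathsf N$ are smoothed. Then there are messages $m_s\in\mathcal S$, one for each socket and with positive coefficients, that have the following properties.*

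1. *For each $s\in\partial f$, feeding $m_{\bar t}$ into every $t\in\partial f\setminus\{s\}$ gives a positive multiple of $m_s$ as output.*
2. *If $Z_f$ denotes the number obtained by feeding $m_{\bar t}$ into every $t\in\partial f$, then*
$$Z_{\mathrm B}(\mathsf N)=\prod_fZ_f\Big/\prod_{e=\{s,\bar s\}}\langle m_s,m_{\bar s}\rangle .$$

*Proof.* See Appendix B. ∎

**Lemma 15.** *Let $q(z,z')=\sum_{i,j=0}^\kappa q_{ij}z^i(z')^j\in\mathcal S$ have positive coefficients, and let $T(i,j)\triangleq q_{i,\kappa-j}/\binom\kappa j$. Then $\operatorname{tr}(T^N)\le(\operatorname{tr}T)^N$ for every $N\ge1$.*

*Proof.* See Appendix A. ∎

Here $\operatorname{tr}T=\operatorname{Con}_{z,z'}q$. The number $\operatorname{tr}(T^N)$ is the partition function of a cycle of $N$ copies of $q$, in which the socket $z$ of each copy is joined to the socket $z'$ of the next.

### 4.2 A Sequence of Graph Covers

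In this subsection, all polynomials of $\mathsf N$ are smoothed. Let the edges be $e_1,\dots,e_d$, and let $s_j,\bar s_j$ be the sockets of $e_j$. Put $P_0\triangleq\prod_fp_f$, and let $P_i$ be obtained from $P_{i-1}$ by contracting the two variables of $e_i$. Every $P_i$ is smoothed, and $P_d=Z(\mathsf N)$.

Fix $r\ge2$ and write $\delta\triangleq\delta_r$. Every nontrivial element of a free group has a nontrivial image in some finite $2$-group [Iwa43]. Taking a finite product of such groups, we obtain a finite $2$-group $G$ and elements $g_1,\dots,g_d\in G$ such that

$$\text{no nonempty reduced word of length at most }4r+2\text{ in }g_1^{\pm1},\dots,g_d^{\pm1}\text{ equals }1\text{ in }G.\tag{6}$$

For $0\le i\le d$, define a stable NFG $\mathsf N_i$ as follows. It has one node for each $x\in G$, carrying a copy of $P_i$. For each $j>i$, the socket $s_j$ of $x$ is joined to the socket $\bar s_j$ of $xg_j$. Thus $\mathsf N_i$ is a $|G|$-cover of $\mathsf N$ in which the nodes of each sheet have been merged. In particular,
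$$Z(\mathsf N_d)=Z(\mathsf N)^{|G|}.\tag{7}$$

**Lemma 16.** *It holds that $Z(\mathsf N_0)\ge e^{-4d\delta|G|}\,Z_{\mathrm B}(\mathsf N)^{|G|}$.*

*Proof.* Take the messages of Lemma 14. To *cut* an edge with sockets $s,\bar s$, delete it, feed $m_{\bar s}$ into $s$ and $m_s$ into $\bar s$, and divide the partition function by $\langle m_s,m_{\bar s}\rangle$. We cut the $d|G|$ edges of $\mathsf N_0$ one at a time. The nodes remain smoothed, and item 1 of Lemma 14 continues to hold on the remaining edges. By item 2, the final value is $Z_{\mathrm B}(\mathsf N)^{|G|}$. It thus suffices to show that one cut increases the value by a factor of at most $e^{4\delta}$.

Consider the edge about to be cut. By (6), the non-backtracking walks leading away from its two ends trace out two disjoint trees of depth at most $r$, as in Lemma 13. Let $\tau$ be an assignment of values to all edges other than this edge and the tree edges. It determines outputs $u^\tau$ at $s$ and $v^\tau$ at $\bar s$, together with a factor $W(\tau)\ge0$ from the rest of the graph. The values before and after the cut are
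$$\sum_\tau W(\tau)\,\langle u^\tau,v^\tau\rangle\qquad\text{and}\qquad\sum_\tau W(\tau)\,\frac{\langle u^\tau,m_{\bar s}\rangle\langle m_s,v^\tau\rangle}{\langle m_s,m_{\bar s}\rangle}.$$

If the messages of Lemma 14 are fed into the boundary sockets instead, the two outputs are multiples of $m_s$ and $m_{\bar s}$. By Lemma 13, $u^\tau\approx_\delta m_s$ and $v^\tau\approx_\delta m_{\bar s}$. Each term of the second sum is therefore at most $e^{4\delta}$ times the corresponding term of the first. ∎

**Lemma 17.** *For each $i\in[d]$, it holds that $Z(\mathsf N_i)\ge e^{-4d\delta|G|}\,Z(\mathsf N_{i-1})$.*

*Proof.* Let $H$ be the subgroup generated by $g_i$, and let $N\triangleq|H|$. The copies of $e_i$ in $\mathsf N_{i-1}$ form cycles of length $N$, one on each left coset of $H$. To *close* a coset, delete the edges of its cycle and replace $P_{i-1}$ by $P_i$ at its nodes. Closing all cosets turns $\mathsf N_{i-1}$ into $\mathsf N_i$. We will show that, in a suitable order, closing one coset multiplies the partition function by at least $e^{-4d\delta N}$.

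*Step 1: the order.* Lemma 15 requires the same matrix at every node of a cycle. We therefore need an order in which all nodes of a cycle have isomorphic surroundings at the moment when the cycle is closed.

Since $G$ is a $2$-group, there is a chain of subgroups $H=H_0<H_1<\dots<H_t=G$ with successive indices $2$. Each left coset of $H_k$ splits into two left cosets of $H_{k-1}$; declare one of the two to be the first. This orders the left cosets of $H$ lexicographically, and we close them in that order.

Suppose that $C=xH$ is the next coset to be closed. The set of nodes already closed is a union of sets of the form $xH_k\setminus xH_{k-1}$. Left multiplication by $xg_ix^{-1}$ maps every $xH_k$ to itself, so it preserves this set. It also commutes with right multiplication by each $g_j$. Hence it is an automorphism of the current NFG, respecting the polynomials and the socket labels. It maps $xg_i^m$ to $xg_i^{m+1}$, so its powers act transitively on $C$.

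*Step 2: the trees around $C$.* Let $y\in C$, and let $s$ be a socket of $y$ other than $s_i$ and $\bar s_i$. Consider the non-backtracking walks of length $1,\dots,r$ in the current NFG that leave $y$ through $s$. Each ends at a node $yw$, where $w$ is a reduced word of length at most $r$ that does not begin with $g_i^{\pm1}$.

We claim that the elements $yw$ are pairwise distinct, as $y$ ranges over $C$ and $w$ ranges over such words and the empty word. Suppose that $yw=y'w'$. Then $w(w')^{-1}\in H$, so $w(w')^{-1}$ commutes with $g_i$ in $G$. The commutator has length at most $4r+2$, so by (6) it is trivial in the free group. In the free group, only the powers of $g_i$ commute with $g_i$. Thus $w=g_i^kw'$ as reduced words. Since $w$ does not begin with $g_i^{\pm1}$, we get $k=0$, and so $w=w'$ and $y=y'$.

Consequently, the walks trace out pairwise disjoint trees $\mathcal T_{y,s}$ that avoid $C$ and have the form required by Lemma 13. Let $u_s\in\mathcal S$ be the output of $\mathcal T_{y,s}$ when the constant message $1$ is fed into all its boundary sockets. By Step 1, $u_s$ does not depend on $y$.

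*Step 3: the comparison.* Fix the values on all edges that are neither incident with $C$ nor part of these trees. This produces a non-negative factor from the rest of the graph, which is the same before and after $C$ is closed. By Lemma 13, each tree $\mathcal T_{y,s}$ then feeds into $y$ a message $u_{y,s}\approx_\delta u_s$. There are at most $2dN$ such messages. Let $c>0$ be the product of the constants implicit in these relations.

Feed $u_s$ into every socket $s\notin\{s_i,\bar s_i\}$ of $P_{i-1}$. The result is a smoothed polynomial $q$ in the two variables of $e_i$. Let $T$ be its matrix from Lemma 15.

Before $C$ is closed, the cycle and its trees contribute at most $c\,e^{2d\delta N}\operatorname{tr}(T^N)$. Afterwards, they contribute at least $c\,e^{-2d\delta N}(\operatorname{tr}T)^N$. By Lemma 15, the second contribution is at least $e^{-4d\delta N}$ times the first. Summing over the fixed values proves the bound for one coset, and there are $|G|/N$ cosets. ∎

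### 4.3 Proof of Theorem 4

Suppose first that all polynomials of $\mathsf N$ are smoothed. Combining (7) with Lemmas 16 and 17 and taking $|G|$-th roots gives
$$Z(\mathsf N)\ge e^{-4d(d+1)\delta_r}\,Z_{\mathrm B}(\mathsf N).$$
This holds for every $r\ge2$, and $\delta_r\to0$ as $r\to\infty$. Hence $Z(\mathsf N)\ge Z_{\mathrm B}(\mathsf N)$.

For a general stable NFG, let $\mathsf N^\varepsilon$ be obtained by applying $R_s$ at every socket. The coefficient of $z^\ell$ in $(z+\varepsilon)^\ell(1+\varepsilon z)^{\kappa-\ell}$ is at least $1$, so this operation does not decrease any coefficient. Therefore
$$Z(\mathsf N^\varepsilon)\ge Z_{\mathrm B}(\mathsf N^\varepsilon)\ge Z_{\mathrm B}(\mathsf N).$$
As $\varepsilon\to0$, the left-hand side tends to $Z(\mathsf N)$. ∎

## 5 Two Counterexamples

The following two examples prove Proposition 5.

**Example 18.** Index the rows and columns by $u_i,v_i$ for $i\in\mathbb Z/7\mathbb Z$. Let $\theta$ have ones on the diagonal and
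$$\theta(u_i,u_{i+1})=\theta(u_i,v_i)=t/2,\qquad\theta(v_i,u_{i+1})=1,$$
with all other entries zero.

A matrix $K\in\mathcal K_M$ supported on $\theta$ is determined by an integer $0\le k\le M$ and integers $0\le l_i\le k$. Its off-diagonal entries are $K(u_i,v_i)=K(v_i,u_{i+1})=l_i$ and $K(u_i,u_{i+1})=k-l_i$. By (5),
$$C_{\mathrm B,M}(K)=\prod_i\frac{\binom Mk\binom k{l_i}^2}{\binom M{l_i}\binom M{k-l_i}} .$$
With $x\triangleq t^7$, this gives $Q_1=1+x$ and, for $M\ge2$,
$$Q_M=1+x+\Bigl(1-\frac1{2M}\Bigr)^7x^2+O(x^3).$$
Hence
$$Q_1Q_3-Q_2^2=\bigl((5/6)^7-2\,(3/4)^7\bigr)x^2+O(x^3).$$
Since $(10/9)^7>2$, this is positive for all small $t>0$.

**Example 19.** The polynomial
$$p=2z_1z_2+2z_3z_4+(z_1+z_2)(z_3+z_4)$$
is the polarization of $2(z+z')^2$. It is therefore multi-affine, homogeneous, and stable.

Arrange $k$ copies of $p$ in a ring. Join socket $2$ of each copy to socket $1$ of the next, and join sockets $3$ and $4$ of each copy by a loop. Subdivide every edge by a node with polynomial $z+z'$. With ordinary binary edge variables, the result is a bipartite S-NFG in which joined sockets take complementary values. Subdividing each edge three times instead gives a simple graph and does not change the computations below.

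Each loop forces exactly one of sockets $3$ and $4$ to have value $1$. The same then holds for sockets $1$ and $2$. The ring has two states, and each loop has two states, so $Z=2^{k+1}$.

In a $2$-cover, let $j$ be the sum of the values at the two lifts of socket $1$. By homogeneity, $j$ is the same at all positions of the ring. Each loop is twisted or untwisted with probability $1/2$.

- Let $j\in\{0,2\}$. One position has total weight $4$ if its loop is untwisted and $2$ if it is twisted. Each value of $j$ thus contributes $3^k$ to the average partition function.
- Let $j=1$. If sockets $1$ and $2$ have value $1$ in different lifts, the total weight is $8$ (untwisted) or $4$ (twisted). If they have value $1$ in the same lift, it is $0$ (untwisted) or $8$ (twisted). The average is $10$, and each ring edge is consistent with probability $1/2$. The contribution is $5^k$.

The degree-$2$ Bethe partition function therefore satisfies
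$$Z_{\mathrm B,2}^2=5^k+2\cdot3^k .$$
This exceeds $Z^2=4^{k+1}$ for $k\ge6$, and the ratio grows exponentially in $k$.

## 6 Summary and Open Problems

We have shown that the average permanent of an $M$-cover is submultiplicative in $M$, coefficient by coefficient. This proves the conjecture (2) and sharpens the lower bound in (1). The proof rests on a Bethe lower bound for stable NFGs with arbitrary finite alphabets. The following questions remain open.

- Is $\operatorname{perm}_{\mathrm B,M}(\theta)$ non-increasing in $M$? Corollary 3 proves this only along divisibility chains. Log-concavity of $Q_M$ would imply it, but fails by Example 18.
- Does every individual $M$-cover have permanent at most $\operatorname{perm}(\theta)^M$, as in the stronger part of [Von13b, Conjecture 51]? By Example 19, a proof cannot rely only on the stability of the local functions.
- What is the largest possible ratio of the two sides in Theorem 1?

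## Appendix A: Proofs of Lemmas 13 and 15

Both proofs use the following standard monotonicity property of roots.

**Lemma 20.** *Let $q(t,y_1,\dots,y_k)\in\mathcal S$ be nonzero. For $y\in\mathbb R_{>0}^k$, write*
$$q(t,y)=c(y)\,t^a\prod_{j=1}^m\bigl(t+\rho_j(y)\bigr),\qquad0<\rho_1(y)\le\dots\le\rho_m(y).$$
*Then $a$ and $m$ do not depend on $y$. Each $\rho_j$ is non-decreasing in every coordinate, and*
$$|\log\rho_j(y)-\log\rho_j(y')|\le\max_h|\log y_h-\log y'_h| .$$

*Proof.* The coefficients of $q$ are non-negative. Hence the set of powers of $t$ that occur is the same for all positive $y$, which proves the first claim.

Fix all coordinates of $y$ but one, and call the remaining one $\xi$. The resulting polynomial in $(t,\xi)$ is stable. Each $\rho_j$ is continuous in $\xi>0$. It is also analytic outside a finite set, by the implicit function theorem applied to the square-free part of the polynomial.

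Suppose that $\rho_j'(\xi)<0$ at a point of analyticity. For small $\eta>0$, both $\xi+\mathrm i\eta$ and the root $-\rho_j(\xi+\mathrm i\eta)$ then lie in the upper half-plane. This contradicts stability, so $\rho_j$ is non-decreasing.

Now apply this to the homogenization of $q$, with additional variable $y_0$, using Lemma 6. The functions $\rho_j(y,y_0)$ are non-decreasing in all arguments and homogeneous of degree one. If $y'\le e^\Delta y$ coordinatewise with $\Delta\ge0$, then
$$\rho_j(y',1)\le\rho_j(e^\Delta y,e^\Delta)=e^\Delta\rho_j(y,1).$$
Exchanging $y$ and $y'$ completes the proof. ∎

**Proof of Lemma 13.** Suppose first that all boundary messages lie in $\mathcal S$. Then the output of each node toward its parent is a smoothed univariate polynomial $R_sv$. In particular, the output of the root lies in $\mathcal S$.

If $v=c\,t^a\prod_{j=1}^m(t+\rho_j)$, then $R_sv$ has degree $\kappa_s$, and its negated roots are
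$$\varepsilon\ \ (a\text{ times}),\qquad\phi(\rho_1),\dots,\phi(\rho_m),\qquad1/\varepsilon\ \ (\kappa_s-a-m\text{ times}).\tag{8}$$
This list is sorted and lies in $[\varepsilon,1/\varepsilon]$.

Compare two choices of boundary messages from $\mathcal S$. At each node, let $D$ be the largest absolute difference between the logarithms of corresponding entries in the two lists (8). At depth $r$, we have $D\le2\log(1/\varepsilon)$.

A node of smaller depth carries a polynomial $R_sq$, where $s$ is its output socket and $q\in\mathcal S$. Feeding a message $\prod_{j=1}^\kappa(y+\xi_j)$ into another socket replaces $z^\ell$ by $E_\ell(\xi_1,\dots,\xi_\kappa)/\binom\kappa\ell$. So, up to a positive factor, $v$ is the polarization of $q$ evaluated at the negated roots of the children's outputs. By Lemma 20, $a$ and $m$ are the same for both choices, and each $\log\rho_j$ changes by at most the largest value of $D$ among the children. Furthermore,
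$$0<\frac{\mathrm d\log\phi(\rho)}{\mathrm d\log\rho}=\frac{(1-\varepsilon^2)\rho}{(\rho+\varepsilon)(1+\varepsilon\rho)}\le\frac{1-\varepsilon}{1+\varepsilon}.$$
By induction on the depth, the value of $D$ at the root is at most
$$D_r\triangleq2\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^{r-1}\log\frac1\varepsilon .$$
The coefficients of a monic polynomial are elementary symmetric functions of its negated roots. Hence the two outputs are related by $\approx_{\kappa_{\max}D_r}$.

Finally, let $u^0$ be the output when all boundary messages equal $1$. Monomials lie in $\mathcal S$, so every choice of monomial boundary messages gives an output $u\approx_{\kappa_{\max}D_r}u^0$. By multilinearity, the output for arbitrary messages is a nonzero, non-negative combination of such outputs. It therefore satisfies the same relation. Any two outputs are thus related by $\approx_{2\kappa_{\max}D_r}$, and $2\kappa_{\max}D_r=\delta_r$. ∎

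**Proof of Lemma 15.** For $0\le i,j<\kappa$, let $h\triangleq\partial_z^i\partial_{z'}^jq\in\mathcal S$. For $z>0$, let $\rho_k(z)$ be the negated roots of $h(z,\cdot)$. By Lemma 20, the function
$$\frac{\partial_{z'}h(z,0)}{h(z,0)}=\sum_k\frac1{\rho_k(z)}$$
is non-increasing. Its derivative at $z=0$ is therefore non-positive, which gives
$$q_{ij}\,q_{i+1,j+1}\le q_{i+1,j}\,q_{i,j+1}.$$
Multiplying such inequalities and reversing the second index, we obtain
$$T(i,j')\,T(i',j)\le T(i,j)\,T(i',j')\qquad\text{for }i\le i',\ j\le j'.\tag{9}$$

Consider a term $\prod_{m=1}^NT(i_m,i_{m+1})$ of $\operatorname{tr}(T^N)$, where $i_{N+1}=i_1$. Its first arguments and its second arguments form the same multiset. By (9), rearranging the second arguments into the same order as the first does not decrease the product. The term is thus at most $\prod_mT(i_m,i_m)$. Summing over $(i_1,\dots,i_N)$ proves the lemma. ∎

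## Appendix B: Proof of Lemma 14

The existence of an optimal SPA fixed point for positive local functions is due to [YFW05]. We include the short argument.

Let $\beta$ minimize $F_{\mathrm B}$. We first show that all its entries are positive.

Suppose that $\beta_e$ gives probability zero to some value. At each of the two endpoints of $e$, overwrite the coordinate on $e$ by this value with probability $t$. The other edge marginals do not change. Each of the two node entropies, and the edge entropy, grows by $t\log(1/t)+O(t)$. Hence $-F_{\mathrm B}$ grows by $t\log(1/t)+O(t)$, which is a contradiction for small $t$.

So all $\beta_e$ are positive. If some $\beta_f$ had a zero entry, then mixing it with the product of its marginals would give a contradiction in the same way.

Since $\beta$ is an interior point, Lagrange multipliers provide positive functions $\nu_s$ such that
$$\beta_f\propto c_f\prod_{s\in\partial f}\nu_s(\ell_s),\qquad\beta_e\propto\frac{\nu_s(\ell_s)\,\nu_{\bar s}(\ell_{\bar s})}{w_e}.$$
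Define
$$m_{\bar s}(y)\triangleq\sum_\ell\binom{\kappa_s}\ell\nu_s(\ell)\,y^{\kappa_s-\ell}.$$
Feeding $m_{\bar s}$ into $s$ weights the value $\ell_s$ by $\nu_s(\ell_s)$. The normalizing constants of $\beta_f$ and $\beta_e$ are therefore $Z_f$ and $\langle m_s,m_{\bar s}\rangle$, respectively. Item 1 expresses that $\beta_e$ is a marginal of $\beta_f$. Item 2 follows by substituting $\beta$ into $F_{\mathrm B}$, where the terms $\mathbb E\log\nu_s$ cancel.

It remains to show that $m_s\in\mathcal S$. Form the tree of depth at most $r$ that unrolls the SPA updates leading to the output at $s$. By item 1, feeding the messages $m$ into its boundary gives a multiple of $m_s$. By Lemma 13, feeding in constant messages gives some $u^{(r)}\in\mathcal S$ with $u^{(r)}\approx_{\delta_r}m_s$. Suitable multiples of $u^{(r)}$ thus converge to $m_s$, and Lemma 6 gives $m_s\in\mathcal S$. ∎
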